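\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\beven}{b_{\mathrm{even}}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\of}[1]{\left(#1\right)}

\title[Euler characteristics under torus symmetry]{A short proof of the Euler characteristic bound for positively curved manifolds with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20 (Primary), 57S15 (Secondary)}
\keywords{positive curvature, symmetry rank, Euler characteristic, periodicity, ordinary lines}

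\begin{document}

\begin{abstract}
Amann and Kennard proved that a closed, positively curved $n$--manifold of symmetry rank at least $\log_{4/3}n$ has Euler characteristic less than $2^{3(\log_2n)^2}$.

We give a short proof of this theorem, with no induction over the dimension and no classification results, and we remove the factor $3$ from the exponent. We then show that the same approach, combined with a theorem of Kennard, Wiemeler, and Wilking, gives the optimal bound $\frac n2+1$.
\end{abstract}

\maketitle

\section*{Introduction}

It is a classical problem to determine how large the topology of a closed manifold of positive sectional curvature can be. Gromov \cite{Gromov} bounded the Betti numbers, and with them the Euler characteristic, in terms of the dimension. His bound is very large, however, and it does not distinguish positive from non-negative curvature.

Much more can be said when the metric has many isometries, which is the setting of Grove's symmetry program. Here we measure the isometry group by its rank, called the \emph{symmetry rank}. If the symmetry rank of an $n$--manifold is about $\frac n2$, or at least about $\frac n4$, then the manifold is described by the classifications of Grove--Searle \cite{GS} and Wilking \cite{Wilking}. Kennard \cite{Kennard} showed that a logarithmic symmetry rank already has topological consequences. Building on this, Amann and Kennard \cite[Theorem A]{AK} proved that symmetry rank at least $\log_{4/3}n$ forces $\chi(M)<2^{3(\log_2n)^2}$. The main purpose of this article is to give a short proof of their theorem, in the following stronger form.

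\begin{main}\label{thmA}
Every closed, connected, positively curved Riemannian manifold $M^n$ of symmetry rank at least $\log_{4/3}n$ satisfies
\[\chi(M)<2^{(\log_2n)^2}.\]
\end{main}

As in \cite{AK}, the quantity we really estimate is the sum of the even Betti numbers of the fixed-point set $M^T$ of a torus $T$ (see Theorem \ref{thmAplus}).

\smallskip

Our second result shows that the correct bound is the Euler characteristic of $\CP^{n/2}$. It depends on the much deeper $T^5$ theorem of Kennard, Wiemeler, and Wilking \cite{KWW}, which plays no part in the proof of Theorem \ref{thmA}.

\begin{main}\label{thmB}
Let a torus $T$ act effectively and isometrically on a closed, connected, positively curved Riemannian manifold $M$ of even dimension $n$. If $\dim T\geq\floor{\log_2(n+2)}+4$, then
\[\chi(M)\leq\sum b_{2i}(M^T)\leq\frac n2+1.\]
\end{main}

Amann and Kennard also prove a recursively defined bound $f_0(n)\geq\frac n2+1$, which is better than that of Theorem \ref{thmA} in low dimensions \cite[Theorem 3.1]{AK}. Theorem \ref{thmB} implies this refinement in every dimension (see Remark \ref{rem:compare}).

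\smallskip

Let us describe the proof of Theorem \ref{thmA} and compare it with the original one. From \cite{AK} we keep the plan of covering $M^T$ by submanifolds whose even Betti numbers are controlled by Kennard's periodicity theorem. In \cite{AK}, the cover is built by induction over the dimension. The induction is anchored by the classifications of Grove--Searle and Wilking, and its step divides into two cases, one of which needs the Griesmer bound and a careful analysis of a sequence of involutions.

We construct the cover in one step. We fix a base point $x\in M^T$ and look at the smallest fixed-point component that joins $x$ to a second fixed point. By Frankel's theorem, the torus induced on this submanifold has dimension at most $\log_2n$. Hence $M^T$ is covered by submanifolds through $x$, each determined by at most $\log_2n$ of the $\frac n2$ weights at $x$. This accounts for the shape of the bound. To place each of them inside a submanifold with periodic cohomology, we use the fact that a finite, non-collinear set in the real projective plane has three ordinary lines, together with the inequality $\of{\frac43}^3<\frac52$.

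Both steps have antecedents. Summing isotropy representations over several fixed points is an idea from \cite[Proposition 2.4]{AK}, where it is traced to a suggestion of Wilking and is used under linear symmetry assumptions. The double count in our Proposition \ref{pro:join} is the one behind the containment lemma of Amann and Kennard \cite[Lemma 2.1]{AKsmall}. Producing transverse intersections by splitting the isotropy representation is the method of \cite{KWW}. Nienhaus \cite{Nienhaus}, who credits Skjelbred with an earlier use of such arguments, and Nienhaus--Wulle \cite{NW} do this by means of the Sylvester--Gallai theorem, and Douthitt--Kennard--Komissar \cite{DKK} study splittings with control on the multiplicities. Our contribution is to organize the cover around a single base point and to get the required control on multiplicities from a pigeonhole argument. The proof of Theorem \ref{thmA} quotes no result from the papers cited in this paragraph.

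Section \ref{sec:prelim} lists the results that we do quote, and Section \ref{sec:tools} contains two propositions. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec:A} and \ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}

Manifolds and submanifolds are connected unless they are full fixed-point sets or intersections. Betti numbers are rational, and $\beven(X)=\sum b_{2i}(X)$.

Let a torus $T$ act isometrically on a closed Riemannian manifold $M$, and let $x\in M^T$. For a closed subgroup $H\subseteq T$, we write $M^H_x$ for the component of $M^H$ through $x$. It is the image of $(T_xM)^H$ under the exponential map, and it is a closed, totally geodesic, $T$--invariant submanifold of even codimension. If $H$ is connected, then the normal bundle of $M^H_x$ has a complex structure. If, in addition, $M$ is orientable, even-dimensional, and positively curved, then $M^H_x$ is orientable, and so it is simply connected by Synge's theorem.

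Beyond these standard facts, we need three results that are also used in \cite{AK}.

\begin{theo}[Conner \cite{Conner}, Kobayashi \cite{Kobayashi}]\label{thm:Conner}
For a smooth action of a torus $T$ on a closed manifold $M$, we have $\chi(M)=\chi(M^T)$ and $\beven(M^T)\leq\beven(M)$.
\end{theo}

\begin{theo}[Frankel \cite{Frankel}]
In a closed, positively curved $n$--manifold, two closed, totally geodesic submanifolds meet whenever their codimensions add up to at most $n$.
\end{theo}

The rational cohomology $H^*$ of a closed, orientable $m$--manifold is called \emph{$g$--periodic} if multiplication by some $z\in H^g$ maps $H^i$ to $H^{i+g}$ surjectively for $0\leq i<m-g$ and injectively for $0<i\leq m-g$. The next theorem rests on Wilking's connectedness lemma \cite{Wilking}. It is the case from which Kennard deduces the version quoted in \cite{AK}.

\begin{theo}[Periodicity theorem, {\cite[Theorem 4.2(3)]{Kennard}}]\label{thm:per}
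Let $Q$ be a closed, simply connected, positively curved manifold. Let $G,G'\subseteq Q$ be closed, totally geodesic submanifolds that meet transversely, with $\dim G\leq\dim G'$, and let $k>0$ be the codimension of $G'$. If $G$ is simply connected and $3k\leq\dim G$, then $H^*(G;\Q)$ is $\gcd(4,k)$--periodic.
\end{theo}

We use it only through the following well-known consequence.

\begin{cor}\label{cor:per}
If $k$ and $\dim G$ are even in Theorem \ref{thm:per}, then $b_{2i}(G)\leq1$ for all $i$.
\end{cor}

\begin{proof}
Put $m=\dim G\geq6$. Squaring $z$ if necessary, we may assume that it has degree four. In degrees less than $m$ we have $H^{4i}=\Q z^i$ and $H^{4i+2}=z^iH^2$, so it is enough to show that $b_2\leq1$. If $m\equiv2\bmod4$, then $b_2=b_{m-2}\leq1$. If $m\equiv0\bmod4$ and $0\neq a\in H^2$, then Poincar\'e duality gives $a'\in H^2$ with $aa'z^{m/4-1}\neq0$. Thus $aa'$ is a non-zero multiple of $z$. Since multiplication by $z$ is injective on $H^2$, so is multiplication by $a$, and therefore $b_2\leq b_4\leq1$.
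\end{proof}

The last ingredient is Melchior's form of the Sylvester--Gallai theorem. We include his proof.

\begin{theo}[Melchior \cite{Melchior}]\label{thm:Melchior}
If finitely many lines through the origin span $\mathbb{R}^3$, then at least three planes contain exactly two of the lines.
\end{theo}

\begin{proof}
The great circles orthogonal to the lines cut the unit sphere into polygons, each with at least three sides because the lines span. Euler's formula therefore gives $\sum_v(6-\deg v)\geq12$, where $v$ runs over the vertices. Each antipodal pair of vertices is orthogonal to a plane containing exactly $j\geq2$ of the lines, and these vertices have degree $2j$. Only vertices with $j=2$ contribute positively to the sum, so there are at least six of them.
\end{proof}

\section{Main tools}\label{sec:tools}

In this section, $M^n$ is closed, orientable, even-dimensional, and positively curved, $T$ is a torus with Lie algebra $\ft$ that acts effectively and isometrically on $M$, and $x\in M^T$ is a base point.

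Write $T_xM=E_1\oplus\cdots\oplus E_{n/2}$, where $E_j$ is an oriented plane that $T$ rotates with weight $w_j\in\ft^*$. Zero and repeated weights are allowed. We call a subspace $U\subseteq\ft^*$ \emph{admissible} if it is spanned by some of the $w_j$. The annihilator of such a subspace is the Lie algebra of a subtorus $H$, and we set $M_U=M^H_x$. This submanifold is simply connected, and
\[T_xM_U=\bigoplus_{w_j\in U}E_j.\]
In particular, $U\subseteq V$ implies $M_U\subseteq M_V$. The fixed-point set $M_U^T$ is the union of those components of $M^T$ that meet $M_U$. Since the action is effective, the weights span $\ft^*$. Thus $\ft^*$ is admissible, and $M_{\ft^*}=M$.

The first proposition says that few weights are needed to reach any other fixed point.

\begin{prop}\label{pro:join}
For every $y\in M^T$, there is an admissible subspace $U$ such that
\[y\in M_U\qquad\text{and}\qquad 2^{\dim U}\leq\tfrac12\dim M_U+1.\]
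\end{prop}

\begin{proof}
Consider the submanifolds $M^A_x$ that contain $y$, where $A\subseteq T$ is a closed, possibly disconnected subgroup. One of them is $M$. Choose one, say $L$, of least dimension $l$. Dividing $T$ by the kernel of its action on $L$, we obtain a torus $\overline T$ that acts effectively on $L$. Let $d=\dim\overline T$, and let $\Gamma\cong\Z_2^d$ be the subgroup of $\overline T$ generated by its involutions.

The representation $T_xL\oplus T_yL$ of $\overline T$ is a sum of $l$ invariant planes, and $\Gamma$ acts on each of them through a homomorphism to $\{\pm1\}$. So each plane is negated by at most half of the elements of $\Gamma$.

On the other hand, let $\iota\in\Gamma$ be non-trivial. Then $L^\iota_x$ is again of the form $M^A_x$ and has dimension less than $l$, so it does not contain $y$. Hence $L^\iota_x$ and $L^\iota_y$ are disjoint, and by Frankel's theorem their codimensions in $L$ add up to more than $l$. As $l$ is even, $\iota$ negates at least $\frac l2+1$ of the planes. Comparing the two counts, we find
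\[(2^d-1)\of{\tfrac l2+1}\leq2^{d-1}l,\qquad\text{that is,}\qquad2^d\leq\tfrac l2+1.\]

Let $U$ be spanned by the weights of $T_xL$. Then $\dim U=d$ because $\overline T$ acts faithfully on $T_xL$, and $L\subseteq M_U$ because $T_xL\subseteq T_xM_U$.
\end{proof}

The second proposition bounds the topology of $M_U^T$, provided that three more weights can be added to $U$ without enlarging $M_U$ too much.

\begin{prop}\label{pro:three}
Let $U\subseteq V$ be admissible subspaces with $\dim V=\dim U+3$. If $\dim M_V\leq\frac52\dim M_U$, then $\beven(M_U^T)\leq\frac n2+1$.
\end{prop}

\begin{proof}
Put $f=\dim M_U$. Let $U_1,\ldots,U_m$ be the admissible subspaces of dimension $\dim U+1$ between $U$ and $V$, and write $\dim M_{U_i}=f+k_i$. Each $k_i$ is positive and even. Every weight in $V\setminus U$ lies in exactly one $U_i$, so
\[k_1+\cdots+k_m=\dim M_V-f\leq\tfrac32f.\]
Thus at most two of the $k_i$ exceed $\frac f2$.

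The lines $U_i/U$ span the three-dimensional space $V/U$. By Theorem \ref{thm:Melchior}, there are three pairs $\{i,j\}$ such that $U_i+U_j$ contains no third member of the list $U_1,\ldots,U_m$. At most one of these pairs has both $k_i>\frac f2$ and $k_j>\frac f2$. We may therefore number the subspaces so that $\{1,2\}$ is one of the three pairs, $k_1\leq k_2$, and $k_1\leq\frac f2$. Set
\[G=M_{U_1},\qquad G'=M_{U_2},\qquad Q=M_{U_1+U_2}.\]
Every weight in $U_1+U_2$ lies in $U_1$ or $U_2$, so $\dim Q=f+k_1+k_2$. Hence $G'$ has codimension $k_1$ in $Q$, and
\[3k_1\leq f+k_1=\dim G\leq\dim G'.\]

The components of $G\cap G'$ are totally geodesic submanifolds with tangent spaces $T_pG\cap T_pG'$, so they have codimension at most $k_1$ in $G$. By Frankel's theorem in $G$, there is only one component. Its tangent space at $x$ is $T_xM_U$, which has dimension $f=\dim G+\dim G'-\dim Q$. So $G$ and $G'$ meet transversely in $Q$. Now Theorem \ref{thm:Conner} and Corollary \ref{cor:per} give
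\[\beven(M_U^T)\leq\beven(G^T)\leq\beven(G)\leq\tfrac n2+1.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

We prove the following more precise statement.

\begin{theo}\label{thmAplus}
Let a torus $T$ of dimension $r\geq\log_{4/3}n$ act effectively and isometrically on a closed, positively curved manifold $M$ of even dimension $n\geq2$. Then
\[\chi(M)\leq\beven(M^T)\leq\of{\frac n2}^{\floor{\log_2n}}\of{\frac n2+1}.\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $n$ is odd, then $\chi(M)=0$. The case $n=2$ does not occur, since $T^3$ cannot act effectively on a surface. For even $n\geq4$, the bound in Theorem \ref{thmAplus} is less than $\of{\frac n2}^{\log_2n}\cdot n=2^{(\log_2n)^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAplus}]
The first inequality follows from Theorem \ref{thm:Conner}. For the second, we may assume that $M^T$ is non-empty. We may also assume that $M$ is orientable. Indeed, the action lifts to the orientation cover, where the fixed-point set is a double cover of $M^T$, and passing to a finite cover does not decrease rational Betti numbers.

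Fix $x\in M^T$, and note that $r\geq3$. Let $\mathcal U$ be the set of admissible subspaces $U$ with
\[\dim U\geq2\qquad\text{and}\qquad2^{\dim U}\leq\dim M_U.\]

First, the submanifolds $M_U$ with $U\in\mathcal U$ cover $M^T$. To see this, take $y\in M^T$ and choose $U$ by Proposition \ref{pro:join}. If $\dim U\geq2$, then $U\in\mathcal U$. Otherwise, enlarge $U$ to an admissible subspace of dimension two. It then contains two weights, so $\dim M_U\geq4$ and again $U\in\mathcal U$.

Second, each $U\in\mathcal U$ has dimension at most $\log_2n$. It is therefore spanned by a list of $\floor{\log_2n}$ of the $\frac n2$ weights, with repetitions allowed, and so
\[|\mathcal U|\leq\of{\tfrac n2}^{\floor{\log_2n}}.\]

Third, we claim that $\beven(M_U^T)\leq\frac n2+1$ for each $U\in\mathcal U$. Let $d=\dim U$. Adding one weight at a time, choose admissible subspaces
\[U=V_d\subset V_{d+1}\subset\cdots\subset V_r=\ft^*\]
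with $\dim V_i=i$, and put $a_i=\of{\frac34}^i\dim M_{V_i}$. The symmetry assumption says that $a_r\leq1$. Let $i$ be the least index with $a_i\leq1$. Since $d\geq2$, every index $j\leq d+2$ in the chain satisfies
\[a_j\geq\of{\tfrac34}^{d+2}2^d=\tfrac9{16}\of{\tfrac32}^d>1.\]
Hence $i\geq d+3$ and $a_i\leq1<a_{i-3}$. It follows that
\[\dim M_{V_i}<\of{\tfrac43}^3\dim M_{V_{i-3}}<\tfrac52\dim M_{V_{i-3}}.\]
Proposition \ref{pro:three} now gives $\beven(M_U^T)\leq\beven(M_{V_{i-3}}^T)\leq\frac n2+1$, as claimed.

Combining the three statements, we obtain
\[\beven(M^T)\leq\sum_{U\in\mathcal U}\beven(M_U^T)\leq\of{\frac n2}^{\floor{\log_2n}}\of{\frac n2+1}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

The proof of Theorem \ref{thmA} is complete. In this section we replace Proposition \ref{pro:three} by a stronger result from the literature, and we find that a single weight is enough to reach each fixed point.

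For an even integer $g\geq2$, we say that a closed, orientable manifold $N$ has \emph{type $g$} if $H^*(N;\Q)\cong\Q[z]/(z^{h+1})$ for some $h\geq0$, where $\deg z=g$. In this case $\beven(N)=\frac1g\dim N+1$. A point has every type.

\begin{theo}[Kennard--Wiemeler--Wilking {\cite[Theorem A]{KWW}}]\label{thm:KWW}
For an effective, isometric action of $T^5$ on a closed, orientable, positively curved manifold, each fixed-point component has the rational cohomology ring of a sphere, a complex projective space, or a quaternionic projective space.
\end{theo}

\begin{theo}[Bredon {\cite[Chapter VII, Section 5]{Bredon}}]\label{thm:Bredon}
If a torus acts smoothly on a manifold of type $g$, then each fixed-point component has type $g'$ for some $g'\leq g$.
\end{theo}

The next lemma is a standard application of equivariant cohomology in the manner of Chang--Skjelbred \cite{CS} and Hsiang \cite{Hsiang}. We give the proof for completeness.

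\begin{lemma}\label{lem:edge}
Let a torus $T$ act smoothly on a manifold $N$ of type $g$, and let $x$ and $y$ lie in different components of $N^T$. Then there is a non-zero weight $w$ of $T_xN$ such that $y\in N^K_x$, where $K$ is the subtorus with Lie algebra $\ker w$.
\end{lemma}

\begin{proof}
We use real coefficients. For a subtorus $K\subseteq T$ with Lie algebra $\fk$, we identify $H^*(BK)$ with the polynomial functions on $\fk$. Since $N$ has no odd cohomology, the generator $z$ extends to a class $\hat z\in H^g_T(N)$. By the Leray--Hirsch theorem, the image of $\hat z$ generates $H^*_K(N)$ as an algebra over $H^*(BK)$. Put $p=\hat z|_x-\hat z|_y$, a homogeneous polynomial of degree $\frac g2$ on $\ft$. Then $p|_\fk$ divides $c|_x-c|_y$ for every $c\in H^*_K(N)$.

Suppose that $y\notin N^K_x$, and let $c$ be the equivariant Poincar\'e dual of $N^K_x$. Then $c|_y=0$, while $c|_x$ is, up to sign, the product of the non-zero weights of $K$ on $T_xN$. Hence $p|_\fk$ divides this product, and in particular $p|_\fk\neq0$.

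Applying this with $K=T$, we see that $p$ is divisible by a non-zero weight $w$. For $\fk=\ker w$ we then have $p|_\fk=0$, and therefore $y\in N^K_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
As in Section \ref{sec:A}, it suffices to bound $\beven(M^T)$ when $M$ is orientable and there is a point $x\in M^T$. Put $r=\dim T\geq6$. Any admissible subspace $U$ with $\dim U\leq r-5$ lies in an admissible subspace of dimension exactly $r-5$. By Theorems \ref{thm:KWW} and \ref{thm:Bredon}, $M_U$ then has type $g$ for some $g$.

Let $F=M^T_x$ and $f=\dim F$. Let $N_1,\ldots,N_m$ be the submanifolds $M_U$ with $\dim U=1$. Each of them contains $F$, and $\sum_i(\dim N_i-f)=n-f$. By Proposition \ref{pro:join}, every $y\in M^T$ lies in some $M_U$ with
\[\dim U\leq\floor{\log_2(n+2)}-1\leq r-5.\]
If $y\notin F$, then Lemma \ref{lem:edge}, applied to $M_U$, shows that $y$ lies in some $N_i$. Thus the $N_i$ cover $M^T$.

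If $N_i$ has type $g$, then $F$ has type $g'$ for some $g'\leq g$, and so
\[\beven(N_i)-\beven(F)=\frac{\dim N_i}g-\frac f{g'}\leq\frac{\dim N_i-f}g\leq\frac{\dim N_i-f}2.\]
Counting $F$ only once and using Theorem \ref{thm:Conner}, we conclude that
\begin{align*}
\beven(M^T)&\leq\beven(F)+\sum_{i=1}^m\bigl(\beven(N_i)-\beven(F)\bigr)\\
&\leq\frac f2+1+\frac{n-f}2=\frac n2+1.\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{rem:compare}
Theorem \ref{thmB} applies to every action as in Theorem \ref{thmAplus} that has a fixed point. Indeed, the $\frac n2$ weights span $\ft^*$, so $2r\leq n\leq\of{\frac43}^r$. This forces $r\geq11$, and hence $n+2\leq\of{\frac43}^r+2\leq2^{r-4}$. Consequently, $f_0(n)$ can be replaced by $\frac n2+1$ in \cite[Theorem 3.1]{AK}. The standard torus action on $\CP^{n/2}$ shows that no smaller bound is possible.
\end{rem}

\end{document}
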